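\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=6.3in,height=8.5in,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\AOD}{\mathcal{A}^{0,\bullet}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Yhat}{\hat{Y}}
\newcommand{\Shat}{\hat{S}}
\newcommand{\Id}{\operatorname{Id}}

\title{The Dolbeault dga of a formal neighborhood via K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

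\begin{document}

\begin{abstract}
Yu expressed the differential of the Dolbeault dga of the formal neighborhood of a complex submanifold of a K\"ahler manifold through the curvature, the Kodaira--Spencer form and the shape operator. We give a short, self-contained proof of his formula. It is an identity between derivations, and we check it on the antiholomorphic derivatives of a K\"ahler potential, whose covariant Taylor series are linear. Kapranov's theorem on the diagonal is obtained as a special case. The same argument treats an arbitrary family of formal exponential maps, for which the formula acquires a correction term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $i:X\hookrightarrow Y$ be a closed embedding of complex manifolds with normal bundle $N$. In \cite{YuDGA}, Yu attached to the formal neighborhood $\Yhat$ of $X$ a differential graded algebra (dga) $(\A^\bullet(\Yhat),\dbar)$, the analogue of the Dolbeault complex. If $Y$ is K\"ahler, covariant Taylor expansion in the normal direction identifies the underlying algebra with $\AOD_X(\Shat(N^\vee))$. The main result of \cite{Yu}, Theorem 4.5, says that $\dbar$ then becomes
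\[
 \D=\dbar+\sum_{k\ge2}\widetilde R^\bot_k+\sum_{k\ge1,\ q\ge0}\widetilde R^\top_k\circ\widetilde S_N^{\,q}\circ\overline\nabla^\bot .
\]
This makes the Dolbeault complex of $N[-1]$ an $L_\infty$-algebroid. The case of the diagonal is due to Kapranov \cite{Kapranov}, and Calaque, C\u{a}ld\u{a}raru and Tu \cite{CCT} found an algebraic counterpart. Baranovsky and Chang \cite{BC} use Yu's model to study extensions of vector bundles.

The only earlier proof we know is the one in \cite{Yu}. It starts from Kapranov's theorem for the graph of $i$. It then computes, by an induction with weighted symmetrizations, the map from the Dolbeault dga of $X\subset Y$ to that of $X\subset X\times Y$. Finally it commutes $\dbar$ and the curvature terms past the projection to the normal direction. Kapranov's theorem needs a proof of its own; see \cite{Kapranov}, \cite{YuDiag}, and the flat connection of \cite[\S2.2]{CLL}.

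The proof given here uses none of these steps. Write $E$ for the Taylor expansion. The operator $\D E-E\dbar$ obeys the Leibniz rule and kills antiholomorphic functions, so it suffices to evaluate it on $\dim Y$ functions with independent $(1,0)$-differentials. We take the functions $u=\partial K/\partial\bar y^d$, where $K$ is a K\"ahler potential. They are not holomorphic, but $\partial u$ is parallel in the $(1,0)$-directions. Hence $Eu$ has only two terms, and all the higher curvature terms come from differentiating the equation $\nabla\partial u=0$. The sum over $q$ is the inverse of $1-S_N$, where $S_N$ is the shape operator.

These ingredients are classical. The derivatives of the potential define Bergman's representative coordinates and Bochner's normal coordinates \cite{Bochner,HN,Yoo}, which are closely tied to the holomorphic exponential map of \cite[\S2.9]{Kapranov}. They also underlie Karabegov's construction of star products \cite{Karabegov}. The factor $1-S_N$ is familiar from the geometry of tubes \cite{Gray}. The formula and the map $E$ are Yu's. Our contribution is the reduction of the formula to a computation with these functions.

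Section~\ref{sec:dga} recalls the Dolbeault dga and proves the reduction. Section~\ref{sec:kahler} proves Yu's formula (Theorem~\ref{thm:main}) for an arbitrary smooth splitting of the normal sequence. These two sections contain the whole proof. Section~\ref{sec:general} drops the K\"ahler hypothesis, and shows that the extension announced in \cite[\S4.2.2]{Yu} holds after a correction. Section~\ref{sec:algebroid} reads off the $L_\infty$-algebroid.

\section{The Dolbeault dga and Taylor maps}\label{sec:dga}

\subsection{Definitions and notations}

We identify holomorphic tangent bundles with $(1,0)$-tangent bundles, put $m=\dim Y$, and sum over repeated indices. Holomorphic coordinates $y=(z,w)$ on $Y$ are \emph{adapted} if $X=\{w=0\}$. They induce linear coordinates $\nu^\lambda=dw^\lambda(\nu)$ on the fibers of $N$.

Derivatives in a $(1,0)$-direction act on $(0,q)$-forms through their coefficients:
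\[
 \nabla_V(s\,d\bar y^J)=(\nabla_Vs)\,d\bar y^J .
\]
This is independent of the coordinates, because the transition functions of the $d\bar y^J$ are antiholomorphic. On scalar forms it is the Lie derivative $\mathcal L_V$.

\begin{definition}[\cite{YuDGA}]
Let $\aaa_r\subset\AOD(Y)$ consist of the forms $\eta$ with $i^*\mathcal L_{V_1}\cdots\mathcal L_{V_l}\eta=0$ for all $0\le l\le r$ and all smooth $(1,0)$-vector fields $V_1,\dots,V_l$. The \emph{Dolbeault dga} of $\Yhat$ is $\A^\bullet(\Yhat)=\varprojlim_r\AOD(Y)/\aaa_r$.
\end{definition}

Since $\partial_z$ commutes with $i^*$, in adapted coordinates we have
\begin{equation}\label{eq:ideal}
 \eta\in\aaa_r\iff i^*\partial_w^I\eta=0\quad\text{for all }|I|\le r .
\end{equation}
In particular $\aaa_r$ is a $\dbar$-stable ideal. We put $\aaa_{-1}=\AOD(Y)$.

Let $\B=\AOD_X(\Shat(N^\vee))$. Its elements are formal power series in $\nu\in N$ whose coefficients are forms on $X$. As in \cite[\S3.1]{YuDiag}, a symmetric $k$-linear form $\phi$ is identified with the polynomial $\phi(\nu,\dots,\nu)/k!$. All operators below are local, and we also apply them to germs.

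\subsection{Normal Taylor maps}

\begin{definition}
A \emph{normal Taylor map} is a unital homomorphism of graded algebras $E:\AOD(Y)\to\B$ whose component of degree $k$ in $\nu$ is, in adapted coordinates, a finite sum
\begin{equation}\label{eq:taylor}
 E_k\eta=\sum_{|I|=k}\frac{\nu^I}{I!}\,i^*\partial_w^I\eta+\sum_{|I|<k,\ H}c_{k,H,I}\;i^*\partial_z^H\partial_w^I\eta ,
\end{equation}
where the $c_{k,H,I}$ are smooth local sections of $S^kN^\vee$.
\end{definition}

Thus $E_0=i^*$. Since $E1=1$, we have $c_{k,0,0}=0$ for $k\geq1$, and so $E$ agrees with $i^*$ on $\bar y^a$ and on $d\bar y^a$.

\begin{lemma}\label{lem:iso}
A normal Taylor map induces an isomorphism of graded algebras $\A^\bullet(\Yhat)\to\B$.
\end{lemma}

\begin{proof}
On $\aaa_{k-1}$ the second sum in \eqref{eq:taylor} vanishes. By \eqref{eq:ideal} and induction, $\aaa_k$ is therefore the common kernel of $E_0,\dots,E_k$. Moreover $E_k$ maps $\aaa_{k-1}$ onto $\AOD_X(S^kN^\vee)$: locally $\sum_{|I|=k}a_I\nu^I$ is the image of $\sum_{|I|=k}a_Iw^I$, and such preimages are patched by a partition of unity on $Y$. Hence $E$ identifies $\AOD(Y)/\aaa_r$ with $\bigoplus_{k\le r}\AOD_X(S^kN^\vee)$. Now pass to the limit.
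\end{proof}

\begin{lemma}\label{lem:test}
Let $E$ be a normal Taylor map. Let $\D$ be a derivation of $\B$ of degree one which does not lower the order in $\nu$ and agrees with $\dbar$ on the $\bar z^j$ and $d\bar z^j$. Suppose that near each point of $X$ there are smooth functions $u_1,\dots,u_m$ on $Y$ such that the $\partial u_a$ form a frame of $T^*Y$ and $\D Eu_a=E\dbar u_a$. Then
\[
 E:(\A^\bullet(\Yhat),\dbar)\to(\B,\D)
\]
is an isomorphism of dgas.
\end{lemma}

\begin{proof}
The operator $\delta=\D E-E\dbar$ satisfies
\[
 \delta(\eta\zeta)=\delta\eta\cdot E\zeta+(-1)^{|\eta|}E\eta\cdot\delta\zeta
\]
and kills the $u_a$, $\bar y^a$ and $d\bar y^a$. To prove $\delta=0$, it thus suffices to consider a function $f$.

Fix $x\in X$, and let $\mm$ be the ideal of smooth germs on $Y$ vanishing at $x$. The differentials $du_a,d\bar y^a$ span the complexified cotangent space $\mm/\mm^2$. So for every $r$ we can write $f=P(u,\bar y)+g$, with $P$ a polynomial and $g\in\mm^{r+1}$. For $h\in\mm$, the series $(Eh)(x)$ has no constant term. The Leibniz rule therefore gives $(\delta f)(x)=(\delta g)(x)=O(\nu^r)$. As $r$ and $x$ are arbitrary, $\delta=0$.

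Since $\D$ does not lower the order in $\nu$, the identity $\D E=E\dbar$ passes to the inverse limit, and Lemma~\ref{lem:iso} applies.
\end{proof}

\section{Embeddings in K\"ahler manifolds}\label{sec:kahler}

\subsection{Curvature, splitting and shape operator}\label{subsec:geometry}

Let $Y$ be K\"ahler. Let $\nabla$ be the $(1,0)$-part of the Chern connection of $TY$, with Christoffel symbols $\Gamma^c_{ab}$. Its curvature $R_2=[\dbar,\nabla]$ is the $(0,1)$-form with components $\dbar\Gamma^c_{ab}$. Put
\[
 R_k=\nabla^{k-2}R_2,\qquad R(v)=\sum_{k\ge2}\frac1{k!}\,(i^*R_k)(v,\dots,v)\qquad(v\in i^*TY).
\]

Let $p:i^*TY\to N$ be the projection. Choose any smooth splitting $\rho:N\to i^*TY$, and let $\tau=\Id-\rho p$ be the resulting projection onto $TX$. The \emph{Kodaira--Spencer form} $\beta$, the \emph{normal connection} $\nabla^\bot$ and the \emph{shape operator} $S_N$ are defined by
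\begin{equation}\label{eq:structure}
 \dbar\rho=-\beta,\qquad \nabla_V(\rho\mu)=\rho\,\nabla^\bot_V\mu-S_N(\mu)V,\qquad S_N(\mu)V\in TX,
\end{equation}
for $V\in TX$ and smooth sections $\mu$ of $N$. The form $\beta$ takes values in $\operatorname{Hom}(N,TX)$, because $p\rho=\Id$ and $p$ is holomorphic. Define a $TX$-valued series $R^\top$ and an $N$-valued series $R^\bot$ by
\begin{equation}\label{eq:split}
 \beta\nu+R(\rho\nu)=R^\top+\rho R^\bot .
\end{equation}
Their homogeneous parts are $R^\top_1=\beta$ and, for $k\ge2$, the tangential and normal parts $R^\top_k$, $R^\bot_k$ of $R_k(\rho\,\cdot,\dots,\rho\,\cdot)$. We abbreviate $S_N(\nu)$ to $S_N$. It is linear in $\nu$, so we can form
\begin{equation}\label{eq:alpha}
 \alpha=(1-S_N)^{-1}R^\top=\sum_{k\ge1,\ q\ge0}S_N^{\,q}R^\top_k\ \in\A^{0,1}_X(\Shat(N^\vee)\otimes TX).
\end{equation}

Let $W=W^\lambda\partial_{w^\lambda}$ and $V=V^j\partial_{z^j}$ be sections of $N$ and $TX$ with coefficients in $\B$. They define derivations of $\B$, both of which kill $\bar z^j$ and $d\bar z^j$:
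\[
 \partial_W=W^\lambda\frac{\partial}{\partial\nu^\lambda},\qquad \nabla^\bot_V=V^j\,\nabla^\bot_{\partial/\partial z^j}.
\]
The operators of \cite{Yu} are expressed in these terms as follows. First, $\widetilde R^\bot_k=\partial_{R^\bot_k}$. Next, $\overline\nabla^\bot\phi=dz^j\otimes\nabla^\bot_{\partial/\partial z^j}\phi$. The operator $\widetilde S_N$ precomposes the $T^*X$-factor with $S_N$, and $\widetilde R^\top_k$ evaluates that factor on $R^\top_k$. Consequently
\begin{equation}\label{eq:dictionary}
 \widetilde R^\top_k\circ\widetilde S_N^{\,q}\circ\overline\nabla^\bot=\nabla^\bot_{S_N^{\,q}R^\top_k}.
\end{equation}

\subsection{Taylor expansions of affine functions}

Yu's Taylor expansion, written $\exp^*_{X/Y,\Xi}$ in \cite{Yu}, is
\begin{equation}\label{eq:E}
 E\eta=\sum_{k\ge0}\frac1{k!}\,(i^*\nabla^k\eta)(\rho\nu,\dots,\rho\nu).
\end{equation}
It is multiplicative by the binomial form of the Leibniz rule. It has the shape \eqref{eq:taylor}, because the components of $\nabla^k\eta$ are $\partial_{a_1}\cdots\partial_{a_k}\eta$ plus holomorphic derivatives of lower order, and $dw^\lambda(\rho\nu)=\nu^\lambda$. So $E$ is a normal Taylor map.

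Call a smooth local function $u$ on $Y$ \emph{affine} if $\nabla\partial u=0$, that is,
\begin{equation}\label{eq:affine}
 \partial_a\partial_bu=\Gamma^c_{ab}\,\partial_cu .
\end{equation}

\begin{lemma}\label{lem:exist}
Near each point of $Y$ there are affine functions $u_1,\dots,u_m$ such that the $\partial u_d$ form a frame of $T^*Y$.
\end{lemma}

\begin{proof}
Let $K$ be a local K\"ahler potential and put $u_d=\partial K/\partial\bar y^d$. Then $\partial_bu_d=g_{b\bar d}$ is the matrix of the metric, which is invertible. Equation \eqref{eq:affine} is the formula $\partial_ag_{b\bar d}=\Gamma^c_{ab}g_{c\bar d}$ for the Chern connection.
\end{proof}

\begin{lemma}\label{lem:three}
Let $u$ be affine and $\theta=\partial u$. For $V$ and $W$ as above,
\begin{equation}\label{eq:three}
 \begin{aligned}
  E\dbar u-\dbar Eu&=\theta(R^\top+\rho R^\bot),\\
  \partial_WEu&=\theta(\rho W),\\
  \nabla^\bot_VEu&=\theta(V-S_NV).
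 \end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\theta=0$, we have
\[
 Eu=i^*u+\theta(\rho\nu).
\]
This gives the second identity at once. It also gives the third, because $Vu=\theta(V)$ and, by \eqref{eq:structure},
\[
 \bigl(\nabla^\bot_V(\theta\circ\rho)\bigr)(\mu)=\theta\bigl(\nabla_V(\rho\mu)-\rho\nabla^\bot_V\mu\bigr)=-\theta\bigl(S_N(\mu)V\bigr).
\]

For the first identity, note that $\nabla\dbar u=\dbar\theta$, where $\theta$ is regarded as a section of the holomorphic bundle $T^*Y$. Applying $\dbar$ to \eqref{eq:affine} gives
\[
 \partial_a\partial_b\dbar u-\Gamma^c_{ab}\,\partial_c\dbar u=(\dbar\Gamma^c_{ab})\,\partial_cu,
 \qquad\text{that is,}\qquad \nabla^2\dbar u=\theta\circ R_2 .
\]
As $\nabla\theta=0$, it follows that $\nabla^k\dbar u=\theta\circ R_k$ for all $k\ge2$. Therefore
\begin{align*}
 E\dbar u&=i^*\dbar u+(i^*\dbar\theta)(\rho\nu)+\theta(R(\rho\nu)),\\
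 \dbar Eu&=i^*\dbar u+(i^*\dbar\theta)(\rho\nu)-\theta(\beta\nu).
\end{align*}
Subtract and use \eqref{eq:split}.
\end{proof}

\subsection{The differential}

\begin{theorem}[{Yu, \cite[Theorem 4.5]{Yu}}]\label{thm:main}
Let $X$ be a closed complex submanifold of a K\"ahler manifold $Y$, and let $\rho$ be any smooth splitting. The map \eqref{eq:E} induces an isomorphism of dgas
\[
 E:(\A^\bullet(\Yhat),\dbar)\xrightarrow{\ \simeq\ }(\AOD_X(\Shat(N^\vee)),\D),
\]
where
\begin{equation}\label{eq:D}
 \D=\dbar+\partial_{R^\bot}+\nabla^\bot_\alpha
   =\dbar+\sum_{k\ge2}\widetilde R^\bot_k+\sum_{k\ge1,\ q\ge0}\widetilde R^\top_k\circ\widetilde S_N^{\,q}\circ\overline\nabla^\bot .
\end{equation}
In particular, $\D^2=0$.
\end{theorem}

\begin{proof}
The two expressions for $\D$ agree by \eqref{eq:alpha} and \eqref{eq:dictionary}. The first shows that $\D$ is a derivation of the kind required in Lemma~\ref{lem:test}. For an affine function $u$, Lemma~\ref{lem:three} and the relation $(1-S_N)\alpha=R^\top$ give
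\begin{equation}\label{eq:check}
 \D Eu=\dbar Eu+\theta(\rho R^\bot)+\theta(R^\top)=E\dbar u .
\end{equation}
Lemmas~\ref{lem:exist} and~\ref{lem:test} finish the proof.
\end{proof}

\begin{remark}
For the diagonal in $X\times X$, with the product of a K\"ahler metric on $X$ with itself, take $\rho\nu=(0,\nu)$. Then $\beta=0$ and $R(\rho\nu)$ lies in the image of $\rho$, so $R^\top=0$. Formula \eqref{eq:D} reduces to $\D=\dbar+\sum_{k\ge2}\widetilde R_k$, where $\widetilde R_k$ is built from the curvature of $X$. This is Kapranov's theorem \cite[Theorem 2.8.2]{Kapranov}, in the form given in \cite{YuDiag}.
\end{remark}

\section{Embeddings in arbitrary complex manifolds}\label{sec:general}

Yu also defines a Taylor expansion without a metric, and remarks in \cite[\S4.2.2]{Yu} that his formula persists. We now prove a precise version of this. The argument is the same as above, with holomorphic coordinates as the test functions.

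\subsection{Formal exponential maps}

Let $Y$ be any complex manifold. Let $\sigma$ be a smooth family of formal holomorphic maps $e_x:T_xY\to Y$, for $x\in X$, with $e_x(0)=x$ and $d_0e_x=\Id$. This is a smooth section of the bundle $Y_{exp}|_X=Y_{conn}|_X$ of \cite{Yu}. Pulling back holomorphic Taylor series by $e_x$ gives the algebra homomorphism
\[
 \T\eta=\sum_I\frac1{I!}\,\bigl(e_x(v)-y(x)\bigr)^I\,i^*\partial_y^I\eta\ \in\AOD_X(\Shat(i^*T^*Y)).
\]
Fix a splitting $\rho$. Yu's expansion is now $E\eta=(\T\eta)|_{v=\rho\nu}$, which is visibly a normal Taylor map.

The expansion $e_x(v)=y(x)+v-\frac12\Gamma(v,v)+O(v^3)$, with $\Gamma$ symmetric, defines the Christoffel symbols of a $(1,0)$-connection $\nabla$ on $i^*TY$. Let $d_v$ denote the differential along the fibers of $i^*TY$. There are unique $i^*TY$-valued series $R(v)$ and $C_V(v)$ such that
\begin{equation}\label{eq:RC}
 \dbar\,\T f=-(d_v\T f)(R),\qquad \nabla_V\T f=(d_v\T f)(V+C_V)
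\end{equation}
for all local holomorphic functions $f$ and all $V\in TX$. Here $R$ has $(0,1)$-form coefficients, and $C_V$ is linear in $V$. Indeed, for $f=y^1,\dots,y^m$ these equations have a unique solution, since $d_ve_x$ is invertible. The chain rule extends them to all holomorphic $f$.

Both series are $O(v^2)$. For $R$ this holds because $y(x)+v$ is holomorphic. For $C_V$ it holds because $\nabla_Ve_x$ and $(d_ve_x)(V)$ both equal $V-\Gamma(V,v)+O(v^2)$. The series $R$ is $-\omega_\sigma$ in the notation of \cite{Yu}.

\subsection{The differential}

Define $\beta$, $\nabla^\bot$, $S_N$, $R^\top$ and $R^\bot$ by \eqref{eq:structure} and \eqref{eq:split}, using the present $\nabla$ and $R$. Put
\[
 S_\sigma V=S_NV-\tau C_V(\rho\nu),\qquad \nabla^\sigma_V=\nabla^\bot_V-\partial_{pC_V(\rho\nu)} .
\]

\begin{theorem}\label{thm:general}
For every $\sigma$ and $\rho$, the map $E$ induces an isomorphism of dgas $(\A^\bullet(\Yhat),\dbar)\to(\B,\D)$, where
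\[
 \D=\dbar+\partial_{R^\bot}+\nabla^\sigma_\alpha,\qquad \alpha=\sum_{q\ge0}S_\sigma^{\,q}R^\top .
\]
\end{theorem}

\begin{proof}
Let $u$ be a holomorphic coordinate function, and put $\theta=(d_v\T u)|_{v=\rho\nu}$. Differentiate $Eu=(\T u)(\rho\nu)$ by the chain rule, using \eqref{eq:structure} and \eqref{eq:RC}:
\[
 \dbar Eu=-\theta\bigl(R(\rho\nu)+\beta\nu\bigr),\quad
 \partial_WEu=\theta(\rho W),\quad
 \nabla^\bot_VEu=\theta\bigl(V+C_V(\rho\nu)-S_NV\bigr).
\]
The last two equations give $\nabla^\sigma_VEu=\theta(V-S_\sigma V)$. Since $\dbar u=0$, the identities \eqref{eq:three} hold with $\nabla^\sigma$ and $S_\sigma$ in place of $\nabla^\bot$ and $S_N$. Hence \eqref{eq:check} holds, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{remark}
If $C=0$, this is formula \eqref{eq:D}. In general $C$ cannot be omitted. Take $X=\{w=0\}\subset\mathbb C^2$, $\rho\nu=(0,\nu)$ and
\[
 e_z(a,b)=\bigl(z+a+(z+\bar z)b^2,\ b\bigr).
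\]
Then $S_N=0$, $R^\bot=0$, $R^\top=-\nu^2\,d\bar z\,\partial_z$, and $\nabla^\bot$ is trivial. The uncorrected formula gives the operator $\dbar-\nu^2\,d\bar z\,\partial_z$. It sends $Ez=z+(z+\bar z)\nu^2$ to $-\nu^4\,d\bar z$, although $\dbar z=0$. Here $S_\sigma=-\nu^2$, and Theorem~\ref{thm:general} gives $\D=\dbar-\nu^2(1+\nu^2)^{-1}d\bar z\,\partial_z$, which does kill $Ez$.
\end{remark}

\section{The $L_\infty$-algebroid}\label{sec:algebroid}

We return to the K\"ahler case and translate Theorem~\ref{thm:main} by the standard dictionary \cite[Theorem 12]{Vitagliano}, which states the following. Let $A$ be a unital graded commutative algebra over a field of characteristic zero, and let $L$ be a finitely generated projective graded $A$-module. Then $L_\infty[1]$-algebroid structures on $(A,L)$ correspond to families $(d_n)_{n\ge0}$ of degree one derivations of the algebra of graded symmetric $A$-multilinear forms on $L$, where $d_n$ adds $n$ arguments and $\sum_{j+k=n}d_jd_k=0$ for all $n$. For $f\in A$, $\xi\in L^\vee$ and $\mu_j\in L$, all of degree zero, the anchors $\alpha_n$ and brackets $\ell_n$ satisfy
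\begin{align*}
 (d_nf)(\mu_1,\dots,\mu_n)&=\alpha_n(\mu_1,\dots,\mu_n)f,\\
 (d_{n-1}\xi)(\mu_1,\dots,\mu_n)&=\sum_{j}\alpha_{n-1}(\mu_1,\dots,\widehat{\mu_j},\dots,\mu_n)\bigl(\xi(\mu_j)\bigr)-\xi\bigl(\ell_n(\mu_1,\dots,\mu_n)\bigr).
\end{align*}

\begin{corollary}[{cf.\ \cite[\S5.3]{Yu}}]
The complex $\AOD_X(N)$ is an $L_\infty[1]$-algebroid over $(\AOD(X),\dbar)$ whose completed Chevalley--Eilenberg dga is isomorphic to $(\A^\bullet(\Yhat),\dbar)$. One has $\ell_1=\dbar$ and $\alpha_1=\beta$. For $n\ge2$ and smooth sections $\mu_j$ of $N$,
\begin{align*}
 \alpha_n(\mu_1,\dots,\mu_n)&=R^\top_n(\mu_1,\dots,\mu_n)+\sum_jS_N(\mu_j)\,\alpha_{n-1}(\mu_1,\dots,\widehat{\mu_j},\dots,\mu_n),\\
 \ell_n(\mu_1,\dots,\mu_n)&=-R^\bot_n(\mu_1,\dots,\mu_n)+\sum_j\nabla^\bot_{\alpha_{n-1}(\mu_1,\dots,\widehat{\mu_j},\dots,\mu_n)}\mu_j .
\end{align*}
\end{corollary}

\begin{proof}
Let $d_n$ be the part of $\D$ that raises the degree in $\nu$ by $n$. For a function $f$ on $X$ we have $\D f=\dbar f+\alpha(f)$. So the anchors are the homogeneous parts of $\alpha$, and their recursion is the polarization of $\alpha=R^\top+S_N\alpha$. For a section $\xi$ of $N^\vee$ we have $\D\xi=\dbar\xi+\xi(R^\bot)+\nabla^\bot_\alpha\xi$. Polarizing, and using $(\nabla^\bot_V\xi)(\mu)=V(\xi(\mu))-\xi(\nabla^\bot_V\mu)$, gives the brackets.
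\end{proof}

\begin{remark}
The brackets in \cite[\S5.3]{Yu} are written with $+R^\bot_n$. With $R^\bot_n$ defined by \eqref{eq:split}, the dictionary above gives the minus sign. Formula \eqref{eq:D} is not affected.
\end{remark}

\end{document}
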